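# Geometric Renormalization of Scalar and Gauge Effective Field Theories at All Mass Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-derivative interactions of scalars and gauge bosons are specified by a potential $V$, a field-space metric $h$, and a complex gauge kinetic matrix $\tau=g+i\theta$. We compute the one-loop counterterm of this theory in closed form, for any gauge group, including the parity-odd couplings and without expanding in the fields. The result is reduced on shell, so that derivatives appear only through $D_\mu\phi$ and $F_{\mu\nu}$. It gives the running of $V$, $h$, $\tau$, and of the higher-derivative operators they generate, at every mass dimension and for any number of insertions. For the Standard Model Effective Field Theory (SMEFT), we obtain the anomalous dimension matrix of the $H^{2k+4}$, $H^{2k+2}D^2$ and $X^2H^{2k}$ operators for all $k$, and the nonlinear running of the Higgs–gluon coupling.

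## 1 Introduction

Scattering amplitudes do not depend on the coordinates chosen on field space. An infinite tower of operators can therefore be treated as one tensor, and loop corrections can be computed covariantly [2]. Helset, Jenkins and Manohar [1] applied this idea to parity-even theories of scalars and gauge bosons. They wrote the one-loop divergence as a trace of geometric matrices. They then expanded the trace in the SMEFT and removed redundant operators one at a time, obtaining renormalization group equations (RGEs) to dimension eight. That reduction has to be repeated at each new dimension.

The geometric method has since been extended to fermions [3] and to two-loop scalar theories [4]. The SMEFT RGEs are known at dimension six [5] and largely at dimension eight [6, 7]. General gauge theories have been renormalized to dimension six [8], where two-loop results also exist [9].

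Results to all orders in the scalar fields are more restricted. For constant $\tau$ they are known from Higgs effective field theory [10], recently including custodial breaking [11]. The self-mixing of $(H^\dagger H)^n$ is given in Ref. [12]. A single field-dependent complex gauge coupling was treated in Refs. [13, 14], and supergravity with a diagonal kinetic matrix built from one function in Ref. [15].

Here we allow an arbitrary matrix $\tau(\phi)$, curved field space and non-abelian gauging together. We carry out both the trace and the on-shell reduction before specifying the theory. The main result is Eq. (3.13), which gives the flow equations (3.14)–(3.16). To our knowledge, this formula and the SMEFT RGEs involving $X^2H^{2k}$ beyond dimension eight are new. The mixing of the purely scalar operators among themselves is implicit in Refs. [10, 11], and we make it explicit.

As in Ref. [1], we compute the terms in the RGEs that depend only on the two-derivative bosonic Lagrangian. Insertions of fermionic or higher-derivative operators, such as $X^3$, are not included.

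Section 2 defines the geometric quantities, and Sec. 3 computes the counterterm, with the traces evaluated in App. A. Section 4 sets up the SMEFT and Sec. 5 discusses its RGEs, which are derived in App. B and listed in App. C. Section 6 treats the zeros of the anomalous dimension matrix, and Sec. 7 concludes.

## 2 Field-Space Manifold

We work in Euclidean signature, with $F^\pm=\frac12(F\pm\widetilde F)$ and

$$
\mathcal L=\tfrac12h_{IJ}v^I_\mu v^J_\mu+V+\tfrac14\tau_{AB}F^{+A}_{\mu\nu}F^{+B}_{\mu\nu}+\tfrac14\bar\tau_{AB}F^{-A}_{\mu\nu}F^{-B}_{\mu\nu},\qquad v^I_\mu=\partial_\mu\phi^I+A^A_\mu t^I_A .\tag{2.1}
$$

Here $\tau=g+i\theta$ and $\bar\tau=g-i\theta$. The Killing vectors include the gauge couplings and obey $[t_A,t_B]=f^C{}_{AB}t_C$. On adjoint fields $D_\mu=\partial_\mu+A^C_\mu\,\mathrm{ad}_C$, with $(\mathrm{ad}_C)^A{}_B=-f^A{}_{CB}$. We take $V$ and $\tau$ to be gauge invariant, so that

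$$
t^I_C\partial_I\tau_{AB}=f^D{}_{CA}\tau_{DB}+f^D{}_{CB}\tau_{AD}.\tag{2.2}
$$

This excludes gauged shifts of $\theta$.

The derivatives of $\tau$ enter through the matrices

$$
\begin{aligned}
&P_I=\tfrac12g^{-1}\partial_I\tau=S_I+U_I,\qquad \bar P_I=\tfrac12g^{-1}\partial_I\bar\tau=S_I-U_I,\\
&P_{IJ}=\tfrac12g^{-1}\nabla_I\nabla_J\tau-P_IP_J-P_JP_I .
\end{aligned}\tag{2.3}
$$

The derivative $\nabla_I$ is the Levi-Civita derivative of $h$, acting on scalar indices only, with $[\nabla_K,\nabla_L]X^I=R^I{}_{JKL}X^J$.

From now on we use orthonormal frames for $h$ and $g$ and suppress gauge indices. Then $S_I$ and $U_I$ are symmetric matrices, while $F$, $t_I$ and $\ell_{IJ}\equiv\nabla_Jt_I=-\ell_{JI}$ are column vectors. Define

$$
V_I=\nabla_IV,\quad V_{IJ}=\nabla_I\nabla_JV,\quad M=t_It_I^T,\quad m_{IJ}=t_I^Tt_J,\quad \xi_J=t_I^T\ell_{IJ}.\tag{2.4}
$$

We use the following conventions.

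- For a matrix $X_I$, we write $X_\mu=v^I_\mu X_I$, $X_V=V_IX_I$ and $\hat X_{\mu\nu}=(F_{\mu\nu}^Tt_I)X_I$.
- $(X\wedge Y)_{\mu\nu}=X_\mu Y_\nu-X_\nu Y_\mu$. A product of two two-forms written without indices is fully contracted.
- "h.c." exchanges $P\leftrightarrow\bar P$ and $F^+\leftrightarrow F^-$.
- $\simeq$ is equality up to total derivatives and equations of motion.

On gauge vectors, the derivative $\nabla_\mu=D_\mu+S_\mu$ preserves $g$. By Eq. (2.2), the matrix $\omega=F^C\mathrm{ad}_C+\hat S$ is antisymmetric. The curvatures of $\nabla_\mu$ on gauge and scalar indices are

$$
\Omega=\omega-S\wedge S,\qquad \mathcal R_{\mu\nu IJ}=R_{IJKL}v^K_\mu v^L_\nu+F_{\mu\nu}^T\ell_{IJ}.\tag{2.5}
$$

Since $(\nabla\wedge v)_I=F^Tt_I$, we also have

$$
\nabla\wedge S=\hat S,\qquad \nabla\wedge U=\hat U+\Theta,\qquad \Theta\equiv U\wedge S-S\wedge U,\qquad \Xi\equiv U\wedge S+S\wedge U.\tag{2.6}
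$$

The connection $\nabla+U$ is the $U(n)$ connection familiar from electric–magnetic duality [16]. Its curvature is $q-\mathcal C$, where

$$
q=\omega+\hat U,\quad \bar q=\omega-\hat U,\quad \mathcal C=\bar P\wedge P,\quad \bar{\mathcal C}=P\wedge\bar P .\tag{2.7}
$$

Finally, let

$$
K_I^+=P_IF^+,\quad K_I^-=\bar P_IF^-,\quad Z^\pm=K^\pm_It_I^T .\tag{2.8}
$$

An omitted chirality label means the sum, as in $K=K^++K^-$. The totally symmetric part of Eq. (2.2) vanishes, which gives

$$
\hat S+\hat U=-Z-Z^T\qquad\text{for }F=F^+.\tag{2.9}
$$

## 3 Renormalization

### 3.1 First Order Variation

With $j_\mu=t_Iv^I_\mu$, the equations of motion and the Bianchi identity give

$$
\nabla_\mu v_{\mu I}=\mathcal V_I\equiv V_I+\tfrac12\big(F^{+T}P_IF^++\text{h.c.}\big),\qquad (\nabla+U)_\mu F^+_{\mu\nu}=\tfrac12j_\nu-\bar P_\mu F^-_{\mu\nu}.\tag{3.1}
$$

The divergences of $P_\mu$ and $K$ are therefore algebraic on shell:

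$$
\begin{aligned}
\Pi&\equiv\nabla_\mu P_\mu-\{U_\mu,P_\mu\}=P_{IJ}v^I_\mu v^J_\mu+P_I\mathcal V_I,\\
\Delta^+_{I\nu}&\equiv(\nabla-U)_\mu K^+_{I\mu\nu}=P_{IJ}v^J_\mu F^+_{\mu\nu}-P_I\bar P_\mu F^-_{\mu\nu}+\tfrac12P_Ij_\nu .
\end{aligned}\tag{3.2}
$$

We also need

$$
p^+_{I\nu}=\bar P_\mu K^+_{I\mu\nu},\qquad d^\pm_{I\nu}=\nabla_\mu K^\pm_{I\mu\nu},\qquad n_{I\nu}=\nabla_\nu t_I=\ell_{IJ}v^J_\nu-S_\nu t_I .\tag{3.3}
$$

The conjugates of $\Pi$, $\Delta^+$ and $p^+$ are $\bar\Pi$, $\Delta^-$ and $p^-$.

### 3.2 Second Order Variation

The on-shell divergence is independent of the gauge and of the parameterization of the fluctuations. We use a geodesic fluctuation $\eta$ for the scalars and a linear one $a_\mu$ for the gauge fields. With $f=D\wedge a$ and $G=\tau F^++\bar\tau F^-$, the quadratic Lagrangian is

$$
\begin{aligned}
\mathcal L_2={}&\tfrac12(\nabla_\mu\eta_I+t_I^Ta_\mu)^2+\tfrac12\big(V_{IJ}-R_{IKJL}v^K_\mu v^L_\mu\big)\eta^I\eta^J-\eta^Iv^J_\mu\ell_{IJ}^Ta_\mu\\
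&+\tfrac14f^Tf+\tfrac i4f^T\theta\tilde f+\tfrac12G_{\mu\nu}^T\,\mathrm{ad}_{a_\mu}a_\nu+\eta^IK_I^Tf+\tfrac18\eta^I\eta^J\big(F^{+T}\nabla_I\nabla_J\tau\,F^++\text{h.c.}\big).
\end{aligned}\tag{3.4}
$$

We add the gauge-fixing term $\frac12[(\nabla+S)_\mu a_\mu+t_I\eta^I]^2$ of Refs. [1, 17]. The ghost operator is $-\nabla^2+E_{\rm gh}$, with $E_{\rm gh}=\nabla\!\cdot\!S+S_\mu S_\mu+M$.

Integration by parts and Eq. (2.2) give

$$
\tfrac14f^Tf+\tfrac12[(\nabla+S)_\mu a_\mu]^2\simeq\tfrac12(\nabla_\mu a_\nu)^2+\tfrac12a_\mu^T\big[\delta_{\mu\nu}(E_{\rm gh}-M)-2\nabla_{(\mu}S_{\nu)}+(2S\wedge S-\omega)_{\mu\nu}\big]a_\nu,\tag{3.5}
$$

$$
\tfrac i4f^T\theta\tilde f+\tfrac12G^T_{\mu\nu}\mathrm{ad}_{a_\mu}a_\nu\simeq-\epsilon_{\mu\nu\rho\sigma}a_\nu^TU_\mu(\nabla-S)_\rho a_\sigma+\tfrac12a_\mu^T(Z-Z^T-\omega)_{\mu\nu}a_\nu .\tag{3.6}
$$

The terms with one derivative on $\Phi=(\eta,a)$ can be absorbed into an antisymmetric connection,

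$$
(N_\mu)_{\rho\sigma}=\epsilon_{\mu\lambda\rho\sigma}U_\lambda,\qquad (N_\mu)_{\rho I}=K_{I\mu\rho},\qquad (N_\mu)_{I\rho}=-K^T_{I\mu\rho}.\tag{3.7}
$$

For $U=0$, $\nabla+N$ is the combined scalar–gauge derivative of Ref. [1]. Completing the square gives $\frac12[(\nabla+N)\Phi]^2+\frac12\Phi^TE\Phi$, with

$$
\begin{aligned}
E_{IJ}&=V_{IJ}+m_{IJ}-R_{IKJL}v^K_\mu v^L_\mu+\tfrac12\big(F^{+T}P_{IJ}F^++\text{h.c.}\big),\\
E_{\nu I}&=-(d+2p+2n)_{I\nu},\\
E_{\mu\nu}&=E^0_{\mu\nu}-K_{I\mu\rho}K^T_{I\nu\rho},
\end{aligned}\tag{3.8}
$$

where

$$
E^0_{\mu\nu}=\delta_{\mu\nu}(E_{\rm gh}-2U_\rho U_\rho)-2\nabla_{(\mu}S_{\nu)}+\{U_\mu,U_\nu\}+\Lambda_{\mu\nu},\tag{3.9}
$$

$$
\Lambda=2S\wedge S-U\wedge U-\widetilde\Xi+\mathcal F,\qquad \mathcal F=-2\omega+Z-Z^T .\tag{3.10}
$$

### 3.3 One-Loop Counterterms

Let a dot denote $16\pi^2\mu\,d/d\mu$, and let $Y_{\mu\nu}$ be the curvature of $\nabla+N$. The one-loop formula of 't Hooft [18], with the ghosts subtracted, is

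$$
\dot{\mathcal L}\simeq\mathrm{Tr}\big[\tfrac12E^2+\tfrac1{12}Y^2\big]-\mathrm{tr}\big[E_{\rm gh}^2+\tfrac16\Omega^2\big].\tag{3.11}
$$

Here $\mathrm{Tr}$ runs over all components of $\Phi$, and $\mathrm{tr}$ over gauge indices. Only a simple pole is needed, so the algebra can be done in four dimensions.

Appendix A shows that all derivatives of $v$ and $F$ in Eq. (3.11) can be integrated by parts into commutators or into the divergences (3.2). Define

$$
X_{IJ\mu\nu}=K^{+T}_{I\mu\rho}K^-_{J\nu\rho}+(I\leftrightarrow J).\tag{3.12}
$$

The result is

$$
\boxed{\begin{aligned}
\dot{\mathcal L}\simeq{}&\tfrac12E_{IJ}E_{IJ}-\tfrac1{12}\mathcal R_{IJ}\mathcal R_{IJ}+4R_{IKJL}m_{IJ}v^K_\mu v^L_\mu-4\xi_I\mathcal V_I\\
&+\mathrm{tr}\Big[\Pi\bar\Pi+(P_\mu\bar P_\mu)^2+M^2+6M\bar P_\mu P_\mu-\tfrac{11}6q^2+\tfrac53q\,\mathcal C+\tfrac16\mathcal C^2\Big]\\
&+\tfrac23X_{IJ\mu\nu}X_{IJ\mu\nu}+\tfrac83\Delta^{+T}_{I\nu}\Delta^-_{I\nu}+8p^{+T}_{I\nu}p^-_{I\nu}\\
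&+\Big\{4\big(\Delta^+_{I\nu}+2\ell_{IJ}v^J_\nu\big)^Tp^+_{I\nu}-K_I^{+T}\big(M+\tfrac12\bar\Pi\big)K^+_I-2\mathcal R_{IJ}\,t_J^TK^+_I\\
&\qquad+2\,\mathrm{tr}\big[(q+2\bar q-\bar{\mathcal C}+Z^{+T})Z^+\big]+2K^{+T}_{I\mu\rho}(\omega-Z^+)_{\mu\nu}K^+_{I\nu\rho}+\text{h.c.}\Big\}
\end{aligned}}\tag{3.13}
$$

With Eq. (3.2) inserted, this is a polynomial in $v$ and $F$ whose coefficients are tensors on field space.

The terms of order $1$, $v^2$ and $(F^+)^2$ give the flow of the original couplings:

$$
\dot V=\tfrac12V_{IJ}V_{IJ}+\tfrac32\mathrm{tr}\,M^2-3\xi_IV_I+\mathrm{tr}\,P_V\bar P_V,\tag{3.14}
$$

$$
\tfrac12\dot h_{KL}=-R_{IKJL}(V_{IJ}-3m_{IJ})+\mathrm{tr}\big(P_{KL}\bar P_V+\bar P_{KL}P_V\big)+6\,t_I^T\bar P_{(K}P_{L)}t_I+\tfrac23\,t_{(K}^T\bar P_IP_It_{L)},\tag{3.15}
$$

and, for arbitrary $F=F^+$,

$$
\begin{aligned}
\tfrac14F^T\dot\tau F={}&\tfrac12F^T\Big[V_{IJ}P_{IJ}-3\xi_IP_I+P_I\,\mathrm{tr}\big(P_I\bar P_V+\bar P_IP_V\big)-P_I\bar P_VP_I\Big]F\\
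&-\tfrac1{12}(F^T\ell_{IJ})^2-2(F^T\ell_{IJ})(t_J^TK_I)-(t_J^TK_I)^2\\
&+\mathrm{tr}\Big[-\tfrac{11}6q^2+(2q+3\bar q)Z+ZZ+2ZZ^T\Big].
\end{aligned}\tag{3.16}
$$

The last equation uses Eq. (A.16). The other terms of Eq. (3.13) are the running of the $Fv^2$, $F^3$, $v^4$, $F^2v^2$ and $F^4$ operators.

Some freedom of basis remains. One can change coordinates on field space or rescale the gauge fields. One can also add $\partial_\mu(F^{\pm A}_{\mu\nu}\chi_{AI}v^I_\nu)$ for an invariant tensor $\chi_{AI}(\phi)$, which by Eq. (3.1) trades $Fv^2$ terms for shifts of $\dot h$ and $\dot\tau$.

## 4 Standard Model Effective Field Theory

Write the Higgs doublet as four real fields, and let

$$
\rho=H^\dagger H=\tfrac12r^2,\qquad \rho^a=H^\dagger\sigma^aH,\qquad \mathcal J_\mu=iH^\dagger\overleftrightarrow D_\mu H .
$$

We follow the conventions of Ref. [1], so $V_{\rm SM}=\lambda\rho^2-\frac12m_H^2\rho$.

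The operators contained in $V$, $h$ and $\tau$ form finitely many towers [19]. A redefinition $H\to f(\rho)H$ with complex $f$ removes $\rho^k|DH|^2$ and $\rho^{k-1}\mathcal J\!\cdot\!\partial\rho$. The remaining terms of dimension $2k+4$ in the Minkowski Lagrangian are

$$
\begin{aligned}
\mathcal L^{(k)}={}&C_V\rho^{k+2}+C_R\,\rho^{k-1}(\partial\rho)^2+C_J\,\rho^{k-1}\mathcal J^2+\rho^k\big(C_GG^2+C_WW^2+C_BB^2\big)\\
&+C_{WB}\,\rho^{k-1}\rho^aW^aB+C_T\,\rho^{k-2}\rho^a\rho^bW^aW^b+\text{parity-odd terms}.
\end{aligned}\tag{4.1}
$$

Each coefficient carries a label $(k)$, and $C_T^{(1)}=0$. Each of the five $X^2$ operators has a partner with one dual field strength and coefficient $\widetilde C$. We set $c=C+i\widetilde C$. For example, the gluon kinetic function is $\tau_G=1-4\sum_kc_G^{(k)}\rho^k$. The RGEs are unchanged under $c\to\bar c$, so the sign convention for the dual does not matter.

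At linear order, the relation to the standard bases [20] is

$$
\begin{aligned}
C_R^{(1)}&=-C_{H\Box}+\tfrac14C_{HD},& C_J^{(1)}&=\tfrac14C_{HD},& C_V^{(1)}&=C_{H^6}-\tfrac12m_H^2(C_1-C_2),\\
C_R^{(2)}&=-C_1+\tfrac32C_2,& C_J^{(2)}&=\tfrac12C_2,& C_V^{(2)}&=C_{H^8}+2\lambda(C_1-C_2),
\end{aligned}\tag{4.2}
$$

where $C_{1,2}=C^{(1,2)}_{H^6D^2}$.

## 5 Renormalization Group Equations

### 5.1 Single Insertions

At linear order in the coefficients, the towers (4.1) generate no other bosonic operators. Their anomalous dimension matrix is derived in App. B and listed in App. C. Its entries are polynomials in $k$ of degree at most two. A dimension-ten example, without fermion loops, is

$$
\dot c^{(3)}_{WB}=\big(100\lambda-\tfrac43g_1^2-\tfrac{29}3g_2^2\big)c^{(3)}_{WB}+g_1g_2\big(6c_B^{(3)}+6c_W^{(3)}+10c_T^{(3)}\big)-18m_H^2c^{(4)}_{WB}.\tag{5.1}
$$

### 5.2 Multiple Insertions

Equations (3.14)–(3.16) also sum any number of insertions. Consider a scale at which $h$ is flat and the electroweak kinetic matrix is constant, while $V(r)$ and $\tau\equiv\tau_G(r)$ are arbitrary. Let $g=\mathrm{Re}\,\tau$, and let primes denote $d/dr$.

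The radial component of $P_I$ is $\tau'/2g$. The radial and angular eigenvalues of $P_{IJ}$ are $(\tau''-\tau'^2/g)/2g$ and $\tau'/2gr$. Equation (3.15) then gives the angular components $\frac12\dot h=4|\tau'|^2V'/(g^2r)$. Removing them as in Eq. (B.5) returns us to the basis (4.1), in which

$$
\dot\tau=V''\Big(\tau''-\frac{\tau'^2}g\Big)+\frac{3V'\tau'}{r^2}-\frac34(g_1^2+3g_2^2)\,r\tau'-\frac{|\tau'|^2\tau'V'}{4g^2}+22g_3^2 .\tag{5.2}
$$

The real part of $\dot\tau(0)$ is absorbed by rescaling the gluon field.

Now set $\tau=1-4c\rho$, with $c=C_{HG}+iC_{H\widetilde G}$, and neglect $m_H$. The nonlinear terms in $-\dot\tau/4$ are $48\lambda c^2\rho^2/g-32\lambda c^2\bar c\rho^3/g^2$. Expanding them gives the $k$-fold insertion of the dimension-six operator,

$$
\dot c_G^{(k)}\ni32\lambda\,c^2\,(4\,\mathrm{Re}\,c)^{k-3}\,\big[3c+(5-k)\bar c\big],\qquad k\ge2 .\tag{5.3}
$$

This is $48\lambda c^2$ at dimension eight and $32\lambda c^2(3c+2\bar c)$ at dimension ten. Thus holomorphy in $c$ first fails in this entry at dimension ten.

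### 5.3 Checks

**Single insertions.** For $k=1,2$, App. C and Eq. (4.2) reproduce the corresponding linear terms in the RGEs for the Wilson coefficients in Refs. [5, 1].

**Double insertions.** For the Higgs–gluon operator, Eq. (3.13) gives, in the basis of Ref. [1],

$$
\dot C^{(1)}_{H^6D^2}\ni512\lambda|c|^2,\qquad \dot C^{(3)}_{H^4D^4}\ni-128|c|^2,\qquad \dot C^{(1)}_{G^2H^2D^2}\ni\tfrac{32}3|c|^2,\qquad \dot c_{G^3H^2}\ni16g_3c^2 .
$$

For real $c$, these entries and Eq. (5.3) at $k=2$ agree with Ref. [1].

The non-abelian matrix structure is tested by the $C_{HWB}^2$ terms at $g_1=0$. In terms of the operators $R^{(i)}_{WH^4D^2}$ of Ref. [1], Eq. (3.13) contains $C_{HWB}^2$ times

$$
g_2\big[4R^{(2)}+\tfrac23R^{(3)}-\tfrac{22}3R^{(5)}-\tfrac23R^{(7)}\big]+g_2^2\big[\tfrac{26}3\rho^2W^2-\tfrac{32}3(\rho^aW^a)^2-\rho^2B^2\big].
$$

After reduction and the change of sign to Minkowski signature, the coefficients of $Q^{(1)}_{W^2H^4}$, $Q^{(3)}_{W^2H^4}$, $Q^{(1)}_{B^2H^4}$ and $Q^{(1)}_{WH^4D^2}$ are $-\frac{13}3g_2^2$, $6g_2^2$, $g_2^2$ and $-4g_2$. These agree with Ref. [1].

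Two apparent misprints in the December 2022 text of Ref. [1] matter when comparing. The relation for $R^{(5)}$ needs an overall minus sign, since $R^{(2)}+\frac12R^{(5)}=2Q^{(1)}_{WH^4D^2}$ holds algebraically. Also, we find $8C_{HWB}^2$ in $\dot C^{(1)}_{B^2H^2D^2}$, in place of $\frac83C_{HWB}^2$.

**Parity-odd terms.** For $t=0$ and abelian gauge fields, the on-shell divergence must be duality invariant [14, 16]. This requires invariance under $F^+\to uF^+$, $F^-\to u^*F^-$, $P\to u^*Pu^\dagger$ with $u\in U(n)$. Equation (3.13) has this invariance, although the separate traces in App. A do not. For one vector field and $F=0$, the vector loop becomes $\Pi\bar\Pi+\frac23(P_\mu\bar P_\mu)^2+\frac13P_\mu P_\mu\bar P_\nu\bar P_\nu$, as in Ref. [13].

## 6 Geometric Zeros

Reference [1] showed that a term of the form $tt\nabla\nabla g$ cancels between vector and ghost loops. It related this to the absence of mixing from $X^2H^{2k}$ into $H^{2k+2}D^2$.

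The terms $4(\ell v)^2-8(\ell v)^TSt$ also depend on $g$ at linear order, and they do not cancel. Equation (A.15) shows that they combine into a change of coordinates plus a curvature term. As a result, every term of Eq. (3.15) is either proportional to $R_{IJKL}$ or bilinear in derivatives of $\tau$ and $\bar\tau$. This proves the zero at all mass dimensions.

Consider single insertions about any renormalizable theory with linearly realized gauge symmetry. We then have the following statements.

1. A deformation of $\tau$ does not renormalize $h$.
2. A deformation of $h$ does not renormalize $\tau$, by Eq. (B.1).
3. A deformation of $V$ renormalizes neither $h$ nor $\tau$, since $V$ always multiplies $R$ or derivatives of $\tau$ in their flows.
4. The flow of $\tau$ is complex linear with real coefficients, by Eq. (B.7). Parity-even and parity-odd coefficients therefore share one anomalous dimension matrix.

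These zeros agree with the holomorphy and helicity selection rules of Ref. [21]. Equations (3.15) and (3.16) also give all the terms that lift them when there are several insertions.

## 7 Conclusion

We have obtained the on-shell one-loop counterterm of the scalar–gauge theory (2.1), including its parity-odd couplings, exactly in the scalar fields. The reduction of operators containing derivatives of $D_\mu\phi$ and $F_{\mu\nu}$ is done once for all theories and all mass dimensions. For the SMEFT, this gives the mixing of the bosonic towers at every dimension and closed expressions for multiple insertions.

A complete set of SMEFT RGEs beyond dimension eight also needs insertions of fermionic and higher-derivative operators. The fermion geometry of Ref. [3] is a natural starting point for the former.

## A Evaluation of the Traces

For two-forms of equal duality, $A_{\mu\rho}B_{\nu\rho}+A_{\nu\rho}B_{\mu\rho}=\frac12\delta_{\mu\nu}AB$. For opposite duality, $A_{\mu\rho}B_{\nu\rho}$ is symmetric and traceless. We also use

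$$
\epsilon_{\mu\lambda\rho\sigma}A_{\nu\sigma}=\delta_{\mu\nu}\widetilde A_{\lambda\rho}+\delta_{\lambda\nu}\widetilde A_{\rho\mu}+\delta_{\rho\nu}\widetilde A_{\mu\lambda}.
$$

Define

$$
T_{IJ\mu\nu}=K^T_{I\mu\rho}K_{J\nu\rho},\qquad W_{\mu\nu\rho}=\nabla_\mu K_{\nu\rho}+U_\mu\widetilde K_{\nu\rho},\qquad s^\pm_\nu=S_\mu K^\pm_{\mu\nu},\qquad u^\pm_\nu=\pm U_\mu K^\pm_{\mu\nu}.
$$

Then $p^\pm=s^\pm-u^\pm$ and $d^\pm=\Delta^\pm+u^\pm$. Products of these vectors are contracted in all indices. From Eq. (3.7), the blocks of $Y$ are

$$
\begin{aligned}
(Y_{\mu\nu})_{IJ}&=\mathcal R_{\mu\nu IJ}-T_{IJ\mu\nu}+T_{IJ\nu\mu},\\
(Y_{\mu\nu})_{\rho I}&=(W_{\mu\nu\rho}-W_{\nu\mu\rho}+\delta_{\rho\mu}u_\nu-\delta_{\rho\nu}u_\mu)_I,\\
(Y_{\mu\nu})_{\rho\sigma}&=Y^0_{\mu\nu\rho\sigma}-K_{I\mu\rho}K^T_{I\nu\sigma}+K_{I\nu\rho}K^T_{I\mu\sigma},\\
Y^0_{\mu\nu\rho\sigma}&=\delta_{\rho\sigma}(\Omega-U\wedge U)_{\mu\nu}\\
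&\quad+\big[\epsilon_{\nu\lambda\rho\sigma}\nabla_\mu U_\lambda+\delta_{\mu\rho}U_\sigma U_\nu+\delta_{\nu\sigma}U_\mu U_\rho-\delta_{\mu\rho}\delta_{\nu\sigma}U_\lambda U_\lambda-(\mu\leftrightarrow\nu)\big].
\end{aligned}\tag{A.1}
$$

We divide Eq. (3.11) into three parts, $b_1+b_2+b_3$.

### A.1 Scalar Block and Quartic Terms

Suppress the contracted indices $IJ$ on $T$. The terms quartic in $K$ are

- $-\frac16(T_{\mu\nu}T_{\mu\nu}-T_{\mu\nu}T_{\nu\mu})$ from the scalar block of $Y$,
- $\frac12T_{\mu\nu}T_{\mu\nu}$ from the vector block of $E$,
- $\frac16(T_{\mu\nu}T_{\nu\mu}-T_{\mu\mu}T_{\nu\nu})$ from the vector block of $Y$.

Their sum is $\frac23$ times the square of the symmetric traceless part of $T_{\mu\nu}$, which is $X$. Including the rest of the scalar block,

$$
b_1=\tfrac12E_{IJ}E_{IJ}-\tfrac1{12}\mathcal R_{IJ}\mathcal R_{IJ}+\tfrac13\mathcal R_{\mu\nu IJ}T_{IJ\mu\nu}+\tfrac23X^2 .\tag{A.2}
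$$

### A.2 Vector and Ghost Loops

The part $b_2$ consists of the squares of $E^0$ and $Y^0$, and the ghosts. Put $y=U_\mu U_\mu$ and $z=S_\mu S_\mu+M$. For $Q=S$ or $U$, integration by parts gives

$$
\begin{aligned}
\mathrm{tr}\,\nabla_\mu Q_\nu\nabla_\nu Q_\mu&\simeq\mathrm{tr}\big[(\nabla\!\cdot\!Q)^2-\Omega\,(Q\wedge Q)\big],\\
\mathrm{tr}\,\nabla_\mu S_\nu\{U_\mu,U_\nu\}&\simeq\mathrm{tr}\big[y\,\nabla\!\cdot\!S-\{S_\mu,U_\mu\}\nabla\!\cdot\!U-\tfrac12\Theta\,(\nabla\wedge U)\big].
\end{aligned}\tag{A.3}
$$

The part of $Y^0$ symmetric in $\rho\sigma$ contributes $\mathrm{tr}[4(\Omega-\frac12U\wedge U)^2+3(U\wedge U)^2]$ to $\mathrm{Tr}(Y^0)^2$. The antisymmetric part contributes $-\mathrm{tr}[8(\nabla_\mu U_\nu)^2+4(\nabla\!\cdot\!U)^2+2(U\wedge U)^2+12y^2]$. Since $q-\mathcal C=\Omega+U\wedge U+\nabla\wedge U$, Eq. (A.3) gives

$$
\tfrac1{12}\mathrm{Tr}(Y^0)^2-\tfrac16\mathrm{tr}\,\Omega^2\simeq\mathrm{tr}\big[\tfrac16(q-\mathcal C)^2-\tfrac12(\nabla\wedge U)^2-(\nabla\!\cdot\!U)^2-y^2\big].\tag{A.4}
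$$

In the same way, Eq. (3.9) gives

$$
\begin{aligned}
\tfrac12\mathrm{Tr}(E^0)^2-\mathrm{tr}\,E_{\rm gh}^2\simeq\mathrm{tr}\big[&(\nabla\!\cdot\!S-2y)^2+z^2-6zy+2y^2+2\{S_\mu,U_\mu\}\nabla\!\cdot\!U\\
&+\Theta(\nabla\wedge U)+\tfrac12(U\wedge U)^2-2\Omega(S\wedge S)+\tfrac12\hat S^2-\tfrac12\Lambda^2\big].
\end{aligned}\tag{A.5}
$$

By Eq. (3.2), $\frac12(\Pi+\bar\Pi)=\nabla\!\cdot\!S-2y$ and $\frac12(\Pi-\bar\Pi)=\nabla\!\cdot\!U-\{S_\mu,U_\mu\}$. Cyclicity of the trace gives $\mathrm{tr}\,(S\wedge S)\widetilde\Xi=\mathrm{tr}\,(U\wedge U)\widetilde\Xi=0$, and

$$
\mathrm{tr}\big[\{S_\mu,U_\mu\}^2-[U_\mu,S_\mu]^2+\tfrac12(\Theta^2-\Xi^2)+2(S\wedge S)(U\wedge U)\big]=4\,\mathrm{tr}\,(S_\mu S_\mu y).
$$

With these identities, the sum of Eqs. (A.4) and (A.5) is

$$
\begin{aligned}
b_2\simeq\mathrm{tr}\big[&\Pi\bar\Pi+(P_\mu\bar P_\mu)^2+\tfrac16(q-\mathcal C)^2+M^2+2M(S_\mu S_\mu-3y)\\
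&+\tfrac12(\hat S^2-\hat U^2)-2\omega(S\wedge S)-\mathcal F(2S\wedge S-U\wedge U-\widetilde\Xi)-\tfrac12\mathcal F^2\big].
\end{aligned}\tag{A.6}
$$

### A.3 Mixed Terms

Write $\langle Q\rangle=K^T_{I\mu\rho}Q_{\mu\nu}K_{I\nu\rho}$. There are four remaining contributions. The off-diagonal block of $E$ gives

$$
(\Delta+2s-u+2n)^2 .\tag{A.7}
$$

For the off-diagonal block of $Y$, put $w^\pm_\nu=W^\pm_{\mu\mu\nu}=\Delta_\nu^\pm+2u_\nu^\pm$. Its square is

$$
(W^+)^2+(W^-)^2+2(w^+-w^-)^2-4wu+6u^2 .
$$

Integration by parts gives

$$
(W^\pm)^2\simeq4(d^\pm)^2+2K^{\pm T}_{\mu\rho}[\nabla_\mu,\nabla_\nu]K^\pm_{\nu\rho}+K^{\pm T}(y\mp\nabla\!\cdot\!U)K^\pm .
$$

This block enters Eq. (3.11) with weight $-\frac16$, so it contributes

$$
\begin{aligned}
&-(\Delta^+)^2-(\Delta^-)^2+\tfrac23\Delta^+\Delta^--2(\Delta^+-\Delta^-)(u^+-u^-)-\tfrac53(u^+-u^-)^2\\
&-\tfrac13\langle\Omega\rangle-\tfrac13\mathcal R_{\mu\nu IJ}T_{IJ\mu\nu}-\tfrac16\sum_\pm K^{\pm T}(y\mp\nabla\!\cdot\!U)K^\pm .
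\end{aligned}\tag{A.8}
$$

The cross term in the vector block of $Y$ is $-\frac13K^T_{I\nu\sigma}Y^0_{\mu\nu\sigma\rho}K_{I\mu\rho}$. It equals

$$
\tfrac13\langle\Omega\rangle-u^2-\tfrac13(u^+-u^-)^2+\tfrac16\sum_\pm K^{\pm T}(y\pm2\nabla\!\cdot\!U)K^\pm .\tag{A.9}
$$

The cross term in the vector block of $E$ is $-\langle E^0\rangle$. Using $K^{+T}_{\mu\rho}(\nabla_\mu S_\nu)K^-_{\nu\rho}\simeq-d^+s^--d^-s^+$, it becomes

$$
\begin{aligned}
&-\sum_\pm\Big[K^{\pm T}\big(\tfrac12\nabla\!\cdot\!S+M-y\pm\tfrac12\{S_\mu,U_\mu\}\big)K^\pm+4(s^\pm)^2-4s^\pm u^\pm-2(u^\pm)^2\Big]\\
&+4u^+u^--4d^+s^--4d^-s^+-\langle\mathcal F\rangle .
\end{aligned}\tag{A.10}
$$

Adding Eqs. (A.7)–(A.10),

$$
\begin{aligned}
b_3\simeq{}&\tfrac83\Delta^+\Delta^-+8p^+p^-+\big\{4\Delta^+p^+-K^{+T}(M+\tfrac12\bar\Pi)K^++\text{h.c.}\big\}\\
&-\tfrac13\mathcal R_{\mu\nu IJ}T_{IJ\mu\nu}-\langle\mathcal F\rangle+4nd+8np+4n^2 .
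\end{aligned}\tag{A.11}
$$

The $\mathcal RT$ term cancels against Eq. (A.2). The term $-\langle\mathcal F\rangle=2\langle\omega-Z\rangle$ is the last term of Eq. (3.13).

### A.4 Gauge Coupling Terms

Since $n=\nabla t$ and $\hat S=\nabla\wedge S$, two more integrations by parts give

$$
4nd\simeq-2K_I^T(\Omega t_I+\mathcal R_{IJ}t_J),\qquad \mathrm{tr}\big[\widetilde{\hat S}\,(\hat U+\Theta)\big]\simeq-\mathrm{tr}\,\Omega\widetilde\Xi=-\mathrm{tr}\,\omega\widetilde\Xi .\tag{A.12}
$$

Collect the second line of Eq. (A.6), the $\Omega$ term in $4nd$, and the term $-8(S_\nu t_I)^Tp_{I\nu}$ in $8np$. None of these couples $F^+$ to $F^-$, so we may set $F=F^+$. Their sum is

$$
\mathrm{tr}\big[2\omega(S\wedge S-U\wedge U-\Xi)-2\mathcal CZ+\tfrac12(\hat S^2-\hat U^2)-\tfrac12\mathcal F^2+2\omega Z\big].\tag{A.13}
$$

Eliminate $\omega\Xi$ with Eq. (A.12), applied to Eq. (A.13) together with its conjugate. Then eliminate $\hat S$ with Eq. (2.9). Since $\mathcal C=S\wedge S-U\wedge U-\Theta$ and $\bar{\mathcal C}=\mathcal C+2\Theta$, the $F^+$ part of the result is

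$$
\mathrm{tr}\big[-2q^2+2q\,\mathcal C+2(q+2\bar q-\bar{\mathcal C}+Z^T)Z\big].\tag{A.14}
$$

Finally, the Killing identity $\nabla_K\nabla_Jt_I=R_{IJKL}t_L$ gives

$$
4n^2=4v^J_\mu v^K_\mu\nabla_K\xi_J+4R_{IKJL}m_{IJ}v^K_\mu v^L_\mu+4\,\mathrm{tr}\,MS_\mu S_\mu .\tag{A.15}
$$

By Eq. (3.1), the first term is $\simeq-4\xi_I\mathcal V_I$. Inserting Eqs. (A.12), (A.14) and (A.15) into $b_1+b_2+b_3$ gives Eq. (3.13).

To simplify the $(F^+)^2$ terms, differentiate Eq. (2.2). With $\mathcal Q_C=\mathrm{ad}_C+t^I_CP_I$,

$$
t_C^IP_{IJ}+(\nabla_Jt^I_C)P_I=-\mathcal Q_C^TP_J-P_J\mathcal Q_C .
$$

For $F=F^+$, Eq. (2.9) shows that $\mathcal Q_CF$ is column $C$ of $-q-Z^T$. Contracting with $t_C^J$ and two factors of $F$ gives

$$
m_{IJ}F^TP_{IJ}F=\xi_IF^TP_IF+2\,\mathrm{tr}\,[(Z-\bar q)Z].\tag{A.16}
$$

## B Reduction of Single Insertions

We expand about $h=\delta$, $\tau=1$ and $t_A=T_A\phi$, and write $g_Z^2=g_1^2+g_2^2$.

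At linear order, the only term of Eq. (3.13) not of the form (2.1) comes from $\mathcal R^2$. In a symmetric orthonormal frame, $\mathcal R=F^AT_A+D\wedge\Gamma$, where $\Gamma_{\mu IJ}=\frac12(\partial_Jh_{IK}-\partial_Ih_{JK})v^K_\mu$. Integrating by parts and using Eq. (3.1),

$$
-\tfrac1{12}\mathcal R_{IJ}\mathcal R_{IJ}\simeq-\tfrac1{12}(F^AT_{AIJ})^2+\tfrac13j^A_\mu T_{AIJ}\,\partial_Jh_{IK}\,v^K_\mu .\tag{B.1}
$$

The deformation thus contributes only to $\dot h$, and the towers close.

### B.1 $H^{2k+2}D^2$

Let direction 0 be radial and direction 3 be along the hypercharge orbit. With $e_i$ an orthonormal coframe on the unit three-sphere, the metric is

$$
(1+\alpha)dr^2+r^2(e_1^2+e_2^2)+r^2(1+\beta)e_3^2,\qquad \alpha=4C_R\rho^k,\quad\beta=4C_J\rho^k .\tag{B.2}
$$

For $ds^2+a^2(e_1^2+e_2^2)+b^2e_3^2$, the sectional curvatures are

$$
\kappa_{01}=-\frac{a_{ss}}a,\quad \kappa_{03}=-\frac{b_{ss}}b,\quad \kappa_{12}=\frac{4a^2-3b^2}{a^4}-\frac{a_s^2}{a^2},\quad \kappa_{13}=\frac{b^2}{a^4}-\frac{a_sb_s}{ab}.
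$$

To linear order,

$$
r^2(\kappa_{01},\kappa_{03},\kappa_{12},\kappa_{13})=\big(k\alpha,\ k\alpha-k(2k+1)\beta,\ \alpha-3\beta,\ \alpha-(k-1)\beta\big).\tag{B.3}
$$

The SM eigenvalues of $V_{IJ}-3m_{IJ}$ are

$$
x_0=3\lambda r^2-\tfrac12m_H^2,\qquad x_1=x_2=(\lambda-\tfrac34g_2^2)r^2-\tfrac12m_H^2,\qquad x_3=x_1-\tfrac34g_1^2r^2 .
$$

Equations (3.15) and (B.1) give $\frac12\dot h=\mathrm{diag}(w_0,w_1,w_1,w_3)$, with

$$
\begin{aligned}
w_0&=-2\kappa_{01}x_1-\kappa_{03}x_3,\\
w_1&=-\kappa_{01}x_0-\kappa_{12}x_1-\kappa_{13}x_3+\tfrac1{12}g_2^2(\beta-\alpha),\\
w_3&=-\kappa_{03}x_0-2\kappa_{13}x_1-\tfrac1{12}g_Z^2\alpha+\tfrac1{12}\big[(2k+3)g_1^2+(2k-1)g_2^2\big]\beta .
\end{aligned}\tag{B.4}
$$

Subtracting the Lie derivative along $rw_1\partial_r$ restores the form (B.2):

$$
\dot\alpha=2w_0-2(rw_1)',\quad \dot\beta=2(w_3-w_1),\quad \dot V\to\dot V-rw_1V',\quad \dot\tau\to\dot\tau-rw_1\tau' .\tag{B.5}
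$$

The last shift is of second order in the coefficients. Collecting powers of $\rho$ gives Eqs. (C.2) and (C.3).

### B.2 $H^{2k+4}$

The eigenvalues of $V_{IJ}$ are $(1-\alpha)V''-k\alpha V'/r$, then $(1-\alpha)V'/r$ twice, and $(1-\alpha+k\beta)V'/r$. Define

$$
C_Z=g_1^2C_B+g_1g_2C_{WB}+g_2^2(C_W+C_T),\qquad \bar g_2^2=g_2^2(1+4C_W\rho^k),\qquad \bar g_Z^2=g_Z^2+4C_Z\rho^k .
$$

To linear order,

$$
\mathrm{tr}\,M^2=\frac{r^4}{16}\big[2\bar g_2^4+(1+2\beta)\bar g_Z^4\big],\qquad \xi_IV_I=\frac{rV'}4(1-\alpha)\big[2\bar g_2^2+(1+(k+1)\beta)\bar g_Z^2\big].\tag{B.6}
$$

Equations (3.14) and (B.5) then give Eq. (C.1).

### B.3 $X^2H^{2k}$

The constant term of Eq. (3.16) is $2b_ig_i^2$, with $(b_1,b_2,b_3)=(-\frac16,\frac{43}6,11)$. It is removed by rescaling the gauge fields. The linear term, symmetrized in $A$ and $B$, is

$$
\dot\tau_{AB}=V_{IJ}\partial_I\partial_J\tau_{AB}-3\xi\!\cdot\!\partial\tau_{AB}-4(T_AT_C\phi)\!\cdot\!\partial\tau_{CB}+10(\mathrm{ad}_A)_{CD}\,t_C\!\cdot\!\partial\tau_{DB}.\tag{B.7}
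$$

On a polynomial of degree $2k$ and isospin $I$, the first two terms act as

$$
12k^2\lambda-4I(I+1)\lambda-\tfrac32k(g_1^2+3g_2^2)-\frac{m_H^2}\rho\big[k(k+1)-I(I+1)\big].\tag{B.8}
$$

Let $L_a$ and $N_a$ be the derivatives along $\delta H=i\sigma^aH$ and $\delta H=\sigma^aH$. They obey

$$
L_a\rho=0,\qquad L_a\rho^b=2\epsilon_{abc}\rho^c,\qquad N_a\rho=2\rho^a,\qquad N_a\rho^b=2\rho\,\delta_{ab}.
$$

Denote the hypercharge index by $Y$. The last two terms of Eq. (B.7) are

$$
\begin{aligned}
A=a:&\quad 2kg_2^2\tau_{aB}-4g_2^2\epsilon_{acd}L_d\tau_{cB}+g_1g_2N_a\tau_{YB},\\
A=Y:&\quad 2kg_1^2\tau_{YB}+g_1g_2N_c\tau_{cB}.
\end{aligned}\tag{B.9}
$$

We apply these to the blocks of $(1-\tau)/4$, which are $c_W\rho^k\delta_{ab}+c_T\rho^{k-2}\rho^a\rho^b$, $\frac12c_{WB}\rho^{k-1}\rho^a$, $c_B\rho^k$ and $c_G\rho^k$. Using

$$
\epsilon_{acd}L_d\rho^c=-4\rho^a,\qquad \epsilon_{acd}L_d(\rho^c\rho^b)=2\rho^2\delta_{ab}-6\rho^a\rho^b,
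$$

we obtain Eq. (C.4).

## C Renormalization Group Evolution in the SMEFT at Dimension $2k+4$

These equations hold for all $k\ge1$, at linear order in the coefficients of Eq. (4.1). Coefficients without a superscript are at level $k$, and $C_Z$ is defined in App. B.2.

### C.1 $H^{2k+4}$

$$
\begin{aligned}
\dot C_V={}&(k+2)\big[12(k+2)\lambda-\tfrac32g_1^2-\tfrac92g_2^2\big]C_V+\big(160\lambda^2-\tfrac{40}3\lambda g_2^2\big)C_R\\
&+\big(32\lambda^2+24\lambda g_1^2-\tfrac{32}3\lambda g_2^2-3g_Z^4\big)C_J+6g_2^2(4\lambda-g_2^2)C_W+3(4\lambda-g_Z^2)C_Z\\
&-m_H^2\Big[(k+3)(k+4)C_V+\big(32\lambda-\tfrac{10}3g_2^2\big)C_R+\big(16\lambda+6g_1^2-\tfrac83g_2^2\big)C_J+6g_2^2C_W+3C_Z\Big]^{(k+1)}\\
&+2m_H^4\big[C_R+C_J\big]^{(k+2)}.
\end{aligned}\tag{C.1}
$$

### C.2 $H^{2k+2}D^2$

$$
\begin{aligned}
\dot C_R={}&\big[4(3k^2+2k+1)\lambda-\tfrac32(k+1)g_1^2-\tfrac16(7k+17)g_2^2\big]C_R\\
&-(2k+1)\big(4\lambda+\tfrac32g_1^2-\tfrac{17}6g_2^2\big)C_J-k\,m_H^2\big[(k+2)C_R-C_J\big]^{(k+1)},
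\end{aligned}\tag{C.2}
$$

$$
\dot C_J=\big[4(3k^2+2k-2)\lambda+\tfrac16(11k-6)g_1^2+\tfrac16(34-7k)g_2^2\big]C_J-\tfrac53g_1^2C_R-k(k+3)m_H^2C_J^{(k+1)}.\tag{C.3}
$$

### C.3 $X^2H^{2k}$

With $\gamma_k=12k^2\lambda-\frac32k(g_1^2+3g_2^2)$,

$$
\begin{aligned}
\dot c_G={}&(\gamma_k-2b_3g_3^2)c_G-(k+1)(k+2)m_H^2c_G^{(k+1)},\\
\dot c_B={}&\big[\gamma_k+2(k-b_1)g_1^2\big]c_B+(k+2)g_1g_2c_{WB}-(k+1)(k+2)m_H^2c_B^{(k+1)},\\
\dot c_W={}&\big[\gamma_k+2(k-b_2)g_2^2\big]c_W+8(\lambda-g_2^2)c_T+g_1g_2c_{WB}-m_H^2\big[(k+1)(k+2)c_W+2c_T\big]^{(k+1)},\\
\dot c_T={}&\big[\gamma_k-24\lambda+2(k+12-b_2)g_2^2\big]c_T+(k-1)g_1g_2c_{WB}-(k-1)(k+4)m_H^2c_T^{(k+1)},\\
\dot c_{WB}={}&\big[\gamma_k-8\lambda+(k-b_1)g_1^2+(k+8-b_2)g_2^2\big]c_{WB}\\
&+2g_1g_2\big[k(c_B+c_W)+(k+2)c_T\big]-k(k+3)m_H^2c_{WB}^{(k+1)}.
\end{aligned}\tag{C.4}
$$

Closed loops of SM fermions do not involve these coefficients, so they enter only through field rescalings. To include them, set $(b_1,b_2,b_3)=(-\frac{41}6,\frac{19}6,7)$. Then add $\mathrm{Tr}(3Y_u^\dagger Y_u+3Y_d^\dagger Y_d+Y_e^\dagger Y_e)$ to each diagonal entry, once for every Higgs field in the operator.

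## References

1. A. Helset, E. E. Jenkins and A. V. Manohar, *Renormalization of the Standard Model Effective Field Theory from Geometry*, arXiv:2212.03253.
2. R. Alonso, E. E. Jenkins and A. V. Manohar, arXiv:1511.00724; arXiv:1605.03602.
3. B. Assi, A. Helset, A. V. Manohar, J. Pagès and C.-H. Shen, arXiv:2307.03187; B. Assi, A. Helset, J. Pagès and C.-H. Shen, arXiv:2504.18537.
4. E. E. Jenkins, A. V. Manohar, L. Naterop and J. Pagès, arXiv:2310.19883.
5. E. E. Jenkins, A. V. Manohar and M. Trott, arXiv:1308.2627; arXiv:1310.4838; R. Alonso, E. E. Jenkins, A. V. Manohar and M. Trott, arXiv:1312.2014.
6. M. Chala, G. Guedes, M. Ramos and J. Santiago, arXiv:2106.05291; M. Accettulli Huber and S. De Angelis, arXiv:2108.03669; S. Das Bakshi, M. Chala, Á. Díaz-Carmona and G. Guedes, arXiv:2205.03301.
7. S. Das Bakshi, M. Chala and Z. Ren, arXiv:2606.19202; *Renormalization of the SMEFT to Dimension Eight: Fermionic Interactions III*, arXiv:2612.11160.
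8. R. M. Fonseca, P. Olgoso and J. Santiago, arXiv:2501.13185; J. Aebischer, L. C. Bresciani and N. Selimović, arXiv:2502.14030.
9. G. Guedes and J. Roosmale Nepveu, arXiv:2512.08827; L. Born, J. Fuentes-Martín and A. E. Thomsen, arXiv:2601.19974.
10. G. Buchalla, O. Catà, A. Celis, M. Knecht and C. Krause, arXiv:1710.06412; R. Alonso, K. Kanshin and S. Saa, arXiv:1710.06848.
11. H. Song, arXiv:2612.27988.
12. Y. Liao and X.-D. Ma, arXiv:1701.08019.
13. H. Osborn, hep-th/0302119; I. L. Buchbinder, N. G. Pletnev and A. A. Tseytlin, arXiv:1209.0416.
14. R. Roiban and A. A. Tseytlin, arXiv:1205.0176.
15. M. K. Gaillard, V. Jain and K. Saririan, hep-th/9606052; hep-th/9606135.
16. M. K. Gaillard and B. Zumino, Nucl. Phys. B **193** (1981) 221.
17. A. Helset, M. Paraskevas and M. Trott, arXiv:1803.08001.
18. G. 't Hooft, Nucl. Phys. B **62** (1973) 444.
19. A. Helset, A. Martin and M. Trott, arXiv:2001.01453.
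20. B. Grzadkowski, M. Iskrzyński, M. Misiak and J. Rosiek, arXiv:1008.4884; C. W. Murphy, arXiv:2005.00059.
21. R. Alonso, E. E. Jenkins and A. V. Manohar, arXiv:1409.0868; C. Cheung and C.-H. Shen, arXiv:1505.01844.
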